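\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newlist{Cases}{enumerate}{1}
\setlist[Cases]{label={\sc Case \arabic*},wide,labelindent=0pt}
\newlist{Steps}{enumerate}{1}
\setlist[Steps]{label={\sc Step \arabic*.},wide,labelindent=0pt}

\newcommand{\N}{\mathbb N}
\newcommand{\F}[1]{\mathcal F^{(#1)}}
\newcommand{\OT}{\mathit{OT}}
\newcommand{\ID}{\mathsf{ID}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\PCA}{\Pi^1_1\text{-}\mathsf{CA}_0}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\PRWO}{\mathrm{PRWO}}
\newcommand{\OneCon}{1\text{-}\mathrm{Con}}
\newcommand{\ve}{\varepsilon}

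\begin{document}

\title{Ouroboros Fusible Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03F40 (primary), 03F15, 03F35}

\begin{abstract}
The fusible numbers are generated from $0$ by the operation $(u+v+1)/2$, applied when $|u-v|<1$. They form a well-ordered set of type $\ve_0$, and Friedman raised the problem of reaching larger ordinals by similar means. The natural constructions found so far stay below $\varphi_\omega(0)$, and no finite family of monotone functions can reach the small Veblen ordinal.

We add one rule, modelled on the self-referential bases of the ouroboros Goodstein process: $x$ is admitted whenever $2x$ can be fused from admitted numbers below $x$. The resulting set is well-ordered, and its order type is exactly the Bachmann-Howard ordinal. The theory $\KP$ does not prove that it has a least element above each integer.

Nesting the rule $k$ times gives exactly the ordinal of $\ID_k$. The statement that each natural number is followed by a gap in this set is equivalent over $\PA$ to the $1$-consistency of $\ID_k$. Taken for all $k$, it is unprovable in $\PCA$.
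\end{abstract}

\maketitle

\section{Introduction}

A puzzle about burning fuses is one of the simplest sources of the ordinal $\ve_0$. A fuse burns for one minute. If its ends are lit at times $u$ and $v$ with $|u-v|<1$, then it burns out at time $(u+v+1)/2$. Erickson's \emph{fusible numbers} are the times that can be obtained from $0$ in this way. Xu \cite{Xu} showed that they are well-ordered, and Erickson, Nivasch and Xu \cite{ENX} showed that their order type is $\ve_0$. The latter authors also found that Peano arithmetic ($\PA$) does not prove the true statement that there is a least fusible number above every natural number.

The present paper concerns the problem, raised by Friedman \cite{Friedman} and studied by Bufetov, Nivasch and Pakhomov \cite{BNP}, of generating larger ordinals by similar means. Friedman observed that any finite family of monotone functions, applied only when the value exceeds the arguments, generates a well-ordered set. By the bounds for Kruskal's theorem, its order type is below the small Veblen ordinal. It is shown in \cite{BNP} that $(x_1+\dots+x_n+1)/n$ yields $\varphi_{n-1}(0)$, and that no monotone linear function of $n$ variables does better. The same paper approaches the small Veblen ordinal with continuous functions, but these are built backwards from the intended ordinals, and even $\Gamma_0$ is left without a natural example. The recursions on the reals studied by Nivasch and Shiboli \cite{NS} are likewise bounded by Veblen functions of finite index.

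The idea that takes us past these bounds comes from the multi-base Goodstein processes of Fern\'andez-Duque and Weiermann \cite{FW} and their analysis by Fern\'andez-Duque, Morreel and Weiermann \cite{FMW}. There, an ordinary number $b$ can play the role of the uncountable ordinal $\Omega$, because it is used as a base for expressions whose digits lie below $b$. In the ouroboros successor of \cite{FMW}, the value of such an expression is fed back in as the next base. We let every real number $x$ act as its own base. The digits are the numbers already admitted below $x$, the expressions are arrangements of fuses, and $x$ is admitted when some expression has value $2x$. This defines a set $\F1$. If the expressions may themselves use the new rule, to a total depth of $k$, we obtain a set $\F k$.

The theories that measure these sets are the systems $\ID_k$ of $k$ times iterated inductive definitions \cite{BFPS}. The first of them has the strength of Kripke-Platek set theory with infinity ($\KP$), and its ordinal is the Bachmann-Howard ordinal. Their union has the strength of $\PCA$.

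We prove that, for $k\geq1$, the set $\F k$ is well-ordered of type exactly $\psi_0(\ve_{\Omega_k+1})$, the ordinal of $\ID_k$ (Theorem~\ref{thmType}). The statement that every natural number is followed by a gap in $\F k$ is equivalent to the $1$-consistency of $\ID_k$ (Theorem~\ref{thmEquiv}). This gives independence results for $\KP$, $\ID_k$ and $\PCA$ of the same form as the one for $\PA$ in \cite{ENX} (Theorem~\ref{thmInd}). To our knowledge, no set of fusible type was previously known to reach the small Veblen ordinal.

Our rule amounts to an infinite family of piecewise linear functions, which is unavoidable for such ordinals by Friedman's observation. We do not answer the narrower question from \cite{BNP} of whether a single natural function gives $\Gamma_0$. The requirement that digits lie below the base is related to Friedman's gap condition \cite{SimpsonTrees} and to the abstract collapsing principles of Freund and Rathjen \cite{Freund,FR}. We quote the ordinal analysis of $\ID_k$, but use no results on Goodstein processes.

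\section{Multi-level fusible numbers}

Write $u\sim v=(u+v+1)/2$. Note that $u\sim v>\max\{u,v\}$ if and only if $|u-v|<1$, and that $u\sim v\geq\min\{u,v\}+\frac12$.

\begin{definition}\label{defC}
For $k\in\N$ and $X\subseteq[0,\infty)$, we define $C_k(X)$ by recursion on $k$ as the least $Y\subseteq[0,\infty)$ that contains $X$ and is closed under the following rules.
\begin{enumerate}
\item[(F)] If $u,v\in Y$ and $|u-v|<1$, then $u\sim v\in Y$.
\item[(O)] If $k>0$ and $2x\in C_{k-1}\big(Y\cap[0,x)\big)$, then $x\in Y$.
\end{enumerate}
The \emph{ouroboros fusible numbers of level $k$} are the elements of $\F k=C_k(\{0\})$.
\end{definition}

Thus $\F0$ is the set of fusible numbers. The least set $Y$ exists because, by induction on $k$, the operator $C_{k-1}$ is monotone.

\begin{example}
Since $0\sim0=\frac12$, rule (O) gives $\frac14\in\F1$. It does not then give $\frac18$, because $\frac14$ is not available as a digit below $\frac18$. However, $0\sim\frac14=\frac58$, so $\frac5{16}\in\F1$. Feeding each result back into the same expression, we obtain
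\[d_0=0,\qquad d_{j+1}=\tfrac12(0\sim d_j),\]
which is the sequence $0,\frac14,\frac5{16},\frac{21}{64},\dots$ with limit $\frac13$. This is the analogue of the sequence of bases $d_j$ in an ouroboros successor \cite{FMW}.

The depth of nesting must be bounded. Indeed, $2^{-k-1}\in\F k$ for all $k$, so the union of the sets $\F k$ is not well-ordered.
\end{example}

A \emph{derivation} of level $k$ from $X$ is a finite sequence of numbers. Each entry belongs to $X$, or follows by (F) from two earlier entries, or follows by (O) from finitely many earlier entries. In the last case, an entry $x$ comes with a derivation of level $k-1$ of $2x$ from these earlier entries, all of which must be less than $x$. We call the earlier entries used for $x$ its \emph{premises}. Premises are always strictly smaller than their conclusion.

\begin{lemma}\label{lemBasic}
The operators $C_k$ are monotone and idempotent, and $C_k(X)\subseteq C_{k+1}(X)$. A number belongs to $C_k(X)$ if and only if it has a derivation of level $k$ from $X$.
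\end{lemma}

\begin{proof}
Monotonicity and idempotence hold because $C_k(X)$ is the least superset of $X$ closed under certain rules. The other claims follow by induction on $k$. If $C_{k-1}(X')\subseteq C_k(X')$ for all $X'$, then closure under (O) at level $k+1$ implies closure under (O) at level $k$. If elements of $C_{k-1}(X')$ have derivations, then each use of (O) at level $k$ needs only finitely many premises, so the derivable numbers are closed under both rules.
\end{proof}

In particular $\F k$ consists of dyadic rationals, and `$x\in\F k$' is a $\Sigma^0_1$ relation of $x$ and $k$. When we argue in a formal theory, $X$ is a set of dyadic rationals and $C_k(X)$ is defined by means of derivations.

\begin{remark}
Let $u*v=\max\{u,v,u\sim v\}$. Then $\F1$ is generated from $0$, in Friedman's sense, by $\sim$ together with the functions $f/2$, where $f$ ranges over all compositions of $*$. These functions are total, monotone and piecewise linear.
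\end{remark}

Call $Y\subseteq[0,\infty)$ \emph{fuse-closed} if it contains $0$ and is closed under (F). The next lemma says that in such a set we may prefix binary digits to a number, at a cost of one minute per digit.

\begin{lemma}\label{lemDigits}
Let $Y$ be fuse-closed and $m,r,t\in\N$.
\begin{enumerate}
\item\label{itShift} If $y\in Y$, then $y+r/2\in Y$ and $y+1-2^{-r}\in Y$.
\item\label{itDigit} If $0\leq\xi<1$ and $t+\xi\in Y$, then $t+m+(i+\xi)/2^m\in Y$ for each natural number $i<2^m$.
\item\label{itGrid} $Y$ contains every multiple of $2^{-m}$ that is at least $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows from $y\sim y=y+\frac12$ and $y\sim(y+1-2^{-r})=y+1-2^{-r-1}$. In particular $\N\subseteq Y$. For the second, $t\sim(t+\xi)=t+(1+\xi)/2$. Adding $\frac12$ and $1$, we obtain $t+1+\xi/2$ and $t+1+(1+\xi)/2$. This is the case $m=1$, and the general case follows by iteration. For the third item, take $\xi=0$.
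\end{proof}

\section{The Buchholz ordinals}

We recall Buchholz's notation system \cite{Buchholz}, restricted to finite indices. A \emph{term} is a formal sum $p_1+\dots+p_r$ of principal terms, and the empty sum is written $0$. A \emph{principal term} has the form $D_ja$, where $j\in\N$ is its \emph{index} and the term $a$ is its \emph{argument}. We set $D_ia<D_jb$ if $i<j$, or if $i=j$ and $a<b$. Sums are compared lexicographically, a proper initial part being smaller. The \emph{size} $|a|$ is the number of occurrences of $D$ in $a$.

\begin{definition}
The finite sets $G_j(a)$ and $K_j(a)$ are defined by taking unions over the summands of $a$, and by
\begin{align*}
G_j(D_ia)&=\varnothing, & K_j(D_ia)&=\{D_ia\} &&\text{if } i<j,\\
G_j(D_ia)&=\{a\}\cup G_j(a), & K_j(D_ia)&=K_j(a) &&\text{if } i\geq j.
\end{align*}
The set $\OT$ is generated as follows. It contains every weakly decreasing sum of principal terms from $\OT$, including $0$. It contains $D_ja$ whenever $a\in\OT$ and $c<a$ for all $c\in G_j(a)$.
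\end{definition}

For $k\geq1$, let $\OT_k=\{a\in\OT\mid a<D_0D_{k+1}0\}$. This set is well-ordered of type
\[\eta_k=\psi_0(\ve_{\Omega_k+1})\]
by \cite{Buchholz}, and $\eta_1$ is the Bachmann-Howard ordinal. We write $\PRWO(\eta_k)$ for the statement that $\OT_k$ has no infinite primitive recursive descending sequence.

The theory $\ID_k$ extends $\PA$ by predicates for $k$ successive least fixed points of positive operators, each arithmetical in the preceding fixed points. Induction is available for all formulas, so the definable classes satisfy $\ACA$. We write $\OneCon(\ID_k)$ for the sentence asserting that every $\Sigma^0_1$ sentence provable in $\ID_k$ is true. We use the following standard results; see \cite{BFPS,Buchholz,Jager}, and \cite[Section 5]{Carlson} for the formulation of the second item.

\begin{theorem}\label{thmKnown}
Let $k\geq1$.
\begin{enumerate}
\item\label{itStage} If $\ID_k$ proves that a given number belongs to the least fixed point of a positive arithmetical operator, then that number enters the fixed point at a stage below $\eta_k$.
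\item\label{itPRWO} $\ACA$ proves that $\PRWO(\eta_k)$ implies $\OneCon(\ID_k)$.
\item\label{itCons} Every $\Pi^0_2$ theorem of $\KP$ is provable in $\ID_1$. Every arithmetical theorem of $\PCA$ is provable in some $\ID_l$.
\end{enumerate}
\end{theorem}

We also need Friedman's device for slowing down descending sequences. The following form is \cite[Lemma 3.3]{Rathjen}, with the bound $d$ supplied by its proof.

\begin{lemma}[in $\PA$]\label{lemSlow}
For every primitive recursive $f\colon\N\to\N$, there are $d,L\in\N$ and a primitive recursive $w\colon\N^2\to\N^d$ such that $w(i,j)>w(i,j+1)$ lexicographically whenever $j<f(i)$, and every entry of $w(i,j)$ is at most $L(i+j+1)$.
\end{lemma}

We close this section with two syntactic observations.

\begin{lemma}\label{lemK}
\begin{enumerate}
\item\label{itKless} If $D_ia\in\OT$ and $q\in K_{i+1}(a)$, then $q<D_ia$.
\item\label{itKsub} If $j\leq j'$ and $q\in K_{j'}(a)$, then $K_j(q)\subseteq K_j(a)$.
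\end{enumerate}
\end{lemma}

\begin{proof}
If $q\in K_{j'}(a)$, then $q$ has index below $j'$, and it occurs in $a$ at a place where all enclosing principal terms have index at least $j'$. This gives the second item. For the first, the claim is clear if $q$ has index below $i$. Otherwise $q=D_ic$ with $c\in G_i(a)$, so $c<a$.
\end{proof}

Fix $k\geq1$. The \emph{height} $h(a)$ is the maximum of the heights of the summands of $a$, where $h(0)=0$, $h(D_ka)=h(a)+1$, and $h(D_ja)=0$ for $j\neq k$. Let $T_{k,n}$ be the set of $a\in\OT$ such that all indices in $a$ are at most $k$, and $a$ and all arguments occurring in $a$ have height at most $n$. This set is closed under subterms.

\begin{lemma}\label{lemHeight}
For each $a\in\OT_k$ there is an $n$ such that every $b\in\OT$ with $b\leq a$ lies in $T_{k,n}$.
\end{lemma}

\begin{proof}
Let $\tau_0=0$ and $\tau_{n+1}=D_k\tau_n$. Since sums are weakly decreasing, induction on $n$ shows that $h(c)\leq n$ for all $c\in\OT$ with $c<\tau_{n+1}$.

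We may assume that $a\neq0$. Its first summand is $D_0c_0$ with $c_0<D_{k+1}0$. Let $b\leq a$. Each summand of $b$ is $D_0c$ with $c\leq c_0$, and each argument occurring in $c$ lies in $G_0(c)$. Hence every argument occurring in $b$ is at most $c_0$. It follows that all indices in $b$ are at most $k$. In particular this holds for $c_0$, and induction on size then gives $c_0<\tau_{n+1}$ for $n=|c_0|$. So every argument occurring in $b$ has height at most $n$, while $h(b)=0$.
\end{proof}

\section{Well-foundedness}

We treat the two rules separately, keeping track of what is needed to formalize the arguments. Rule (F) is handled by Higman's lemma, which is provable in $\ACA$ \cite[Section X.3]{Simpson}.

\begin{lemma}[in $\ACA$]\label{lemHigman}
If $X$ and $Z=C_0(X)\cap[0,t)$ are well-ordered, then so is $C_0(X)\cap[0,t+\frac12)$.
\end{lemma}

\begin{proof}
For a word $(w_0,\dots,w_r)$ over the well-ordered set $X\cup Z$, put $v_0=w_0$ and $v_i=w_i\sim v_{i-1}$. Call the word \emph{valid} if $|w_i-v_{i-1}|<1$ for $0<i\leq r$, and call $v_r$ its \emph{value}. In a valid word the $v_i$ increase and $v_i\geq w_i$.

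Every $y\in C_0(X)$ with $y<t+\frac12$ is the value of a valid word, by induction on its derivation. Indeed, if $y=u\sim v$ with $u\leq v$, then $u\leq y-\frac12<t$. So $u\in Z$, and we append $u$ to a word for $v$.

Suppose that a valid word $w$ embeds in a valid word $w'$, that is, $w_i\leq w'_{\iota(i)}$ for a strictly increasing $\iota$. Then $v_0\leq v'_{\iota(0)}$, and inductively
\[v_i=w_i\sim v_{i-1}\leq w'_{\iota(i)}\sim v'_{\iota(i)-1}=v'_{\iota(i)}.\]
Thus the value of $w$ is at most that of $w'$. By Higman's lemma, there is no infinite descending sequence of values.
\end{proof}

For rule (O) we separate off the well-ordered part, as in the proof of Friedman's observation given in \cite{BNP}.

\begin{lemma}\label{lemCollapse}
Let $k>0$, let $X$ be well-ordered, and let $W$ be the largest well-ordered initial segment of $Y=C_k(X)$. If $C_{k-1}(W)\cap[0,2t)$ is well-ordered, then $Y\cap[0,t)\subseteq W$.
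\end{lemma}

\begin{proof}
Let $N$ be the set of all $y<t$ that exceed every element of $W$ and satisfy
\[y\in X\quad\text{or}\quad y\in C_{k-1}(W)\quad\text{or}\quad 2y\in C_{k-1}(W).\]
Then $N$ is contained in a union of three well-ordered sets, so it is well-ordered. Moreover $N\subseteq Y\setminus W$. For the second alternative this follows from $C_{k-1}(W)\subseteq C_k(Y)=Y$. For the third it follows from (O), since $W\subseteq Y\cap[0,y)$.

We claim that each $y\in Y\setminus W$ with $y<t$ is greater than or equal to some element of $N$, by induction on the derivation of $y$. Note that $y$ exceeds every element of $W$.
\begin{Cases}
\item ($y\in X$). Then $y\in N$.
\item (Some premise of $y$ is not in $W$). This premise is less than $y$, and we apply the induction hypothesis to it.
\item (All premises of $y$ are in $W$). Then $y\in C_{k-1}(W)$ or $2y\in C_{k-1}(W)$, according to the rule used. So $y\in N$.
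\end{Cases}
If the lemma fails, then $N$ is non-empty and all elements of $Y$ below $\min N$ lie in $W$. But then $\min N\in W$, a contradiction.
\end{proof}

\begin{theorem}\label{thmWO}
If $X\subseteq[0,\infty)$ is well-ordered, then so is $C_k(X)$ for every $k$. In particular, each $\F k$ is well-ordered.
\end{theorem}

\begin{proof}
It suffices to consider bounded initial segments. For $k=0$, apply Lemma~\ref{lemHigman} repeatedly, starting from $t=0$. The inductive step is Lemma~\ref{lemCollapse}.
\end{proof}

\begin{proposition}\label{propUpper}
Let $k\geq1$. For each $n$, the theory $\ID_k$ proves that $\F k\cap[0,n)$ is well-ordered, and $\PA$ verifies that such proofs exist for all $n$. The order type of $\F k$ is at most $\eta_k$.
\end{proposition}

\begin{proof}
Let $W_0=\{0\}$. For $j<k$, let $W_{j+1}$ be the accessible part of $C_{k-j}(W_j)$. This is the least set that contains $y\in C_{k-j}(W_j)$ whenever it contains all smaller elements of $C_{k-j}(W_j)$. The operator is positive and arithmetical in $W_j$, so $W_1,\dots,W_k$ are available in $\ID_k$.

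The theory proves that $W_{j+1}$ is an initial segment with the closure property just stated, and that each of its non-empty definable subclasses has a least element. These are the only properties of $W$ used in Lemma~\ref{lemCollapse}. So both of the preceding lemmas apply in $\ID_k$, with well-orderedness understood with respect to definable classes.

By $2^{k+1}n$ applications of Lemma~\ref{lemHigman}, the set $C_0(W_k)\cap[0,2^kn)$ is well-ordered. Lemma~\ref{lemCollapse} then gives
\[C_{k-j}(W_j)\cap[0,2^jn)\subseteq W_{j+1}\]
successively for $j=k-1,\dots,0$. For $j=0$ this reads $\F k\cap[0,n)\subseteq W_1$. The formal proof is obtained from $n$ by repeating a fixed argument, and this construction can be carried out in $\PA$.

Thus $\ID_k$ proves $y\in W_1$ for each particular $y\in\F k$. The stage at which $y$ enters $W_1$ is the order type of $\F k\cap[0,y)$, so the bound follows from Theorem~\ref{thmKnown}(\ref{itStage}).
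\end{proof}

\section{The canonical embedding}

Our next goal is to embed $T_{k,n}$ into $\F k$. We first assign a dyadic rational to each term, and then show that a translate of it can be derived. The same assignment will give both the order type and the independence results.

Throughout this section, fix $k\geq1$ and $m$ with $2k+2\leq2^{m-1}$. All terms belong to $\OT$ and have indices at most $k$. The letters $p,q$ denote principal terms, and $p+a$ is the term with first summand $p$ and remaining summands $a$, where $a$ may be $0$.

\begin{definition}
Let $\delta(a)=2^{-(m+1)|a|}$. We define $s$ on terms and $e$ on principal terms by
\[s(0)=0,\qquad e(D_ja)=\frac{2j+1+s(a)}{2^m},\qquad s(p+a)=\kappa_p(s(a)),\]
where $\kappa_p(\xi)=e(p)-\delta(p)(e(p)-\xi)$. We also set
\[J(a)=\big(s(a)-\delta(a),\,s(a)\big],\qquad I(p)=\big(e(p)-2\delta(p),\,e(p)\big].\]
\end{definition}

Note that $J(0)=(-1,0]$ and $J(p+a)=\kappa_p[J(a)]$, and that $I(D_ja)$ is the image of $J(a)$ under $\xi\mapsto(2j+1+\xi)/2^m$. For intervals, $I<I'$ means that every point of $I$ is less than every point of $I'$.

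\begin{example}
Let $k=1$ and $m=3$. Then $e(D_10)=\frac38$ and $s(D_10)=\frac{45}{128}$. The notation $D_0D_10$ for $\ve_0$ receives the value $e(D_0D_10)=\frac{173}{1024}$.
\end{example}

\begin{lemma}\label{lemOrder}
\begin{enumerate}
\item\label{itI} $I(p)\subseteq(0,\frac12)$, and $p<q$ implies $I(p)<I(q)$.
\item\label{itTail} For each term $p+a$ we have $0\leq s(a)<s(p+a)<e(p)$ and $J(p+a)\subseteq I(p)$.
\item\label{itJ} $J(a)\subseteq(-1,1)$, and $a<b$ implies $J(a)<J(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the three items, in the order listed, by induction on a bound for the sizes of the terms involved.

By the induction hypothesis for (\ref{itJ}), the interval $I(D_ja)$ lies strictly between $2j/2^m$ and $(2j+2)/2^m\leq\frac12$. This gives (\ref{itI}) for terms with different indices. For equal indices we apply the induction hypothesis to the arguments.

For (\ref{itTail}), we first check that $0\leq s(a)<e(p)$. This is clear if $a=0$. Otherwise $a=q+a'$ with $q\leq p$, so $0<s(a)<e(q)\leq e(p)$. Hence $J(a)\subseteq(-1,e(p))$. The map $\kappa_p$ moves each point of $(-1,e(p))$ strictly to the right, and sends this interval into $(e(p)-2\delta(p),e(p))$. The claim follows.

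For (\ref{itJ}), we have $J(b)\subseteq(0,\frac12)$ whenever $b\neq0$, so $J(0)<J(b)$. Suppose that $p+a<q+b$. If $p<q$, we use (\ref{itI}) and (\ref{itTail}). If $p=q$, then $a<b$, and we use the induction hypothesis and the fact that $\kappa_p$ is increasing.
\end{proof}

Sums and the top symbol $D_k$ can be evaluated by fusing alone.

\begin{lemma}\label{lemTop}
Let $Y$ be fuse-closed, $t\in\N$ and $h(a)\leq l$. If $t+e(q)\in Y$ for all $q\in K_k(a)$, then $t+l(m+1)+1+s(a)\in Y$.
\end{lemma}

\begin{proof}
We proceed by induction on $l$. Let $t'=t+l(m+1)$. We first show that $t'+e(p)\in Y$ for each summand $p$ of $a$.
\begin{Cases}
\item ($p$ has index below $k$). Then $p\in K_k(a)$, and we add the integer $t'-t$ to $t+e(p)$.
\item ($p=D_kb$). Then $h(b)\leq l-1$ and $K_k(b)\subseteq K_k(a)$. The induction hypothesis gives $t'-m+s(b)\in Y$. Now apply Lemma~\ref{lemDigits}(\ref{itDigit}) with $i=2k+1$.
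\end{Cases}
Suppose that $p$ is a summand of $a$, that $0\leq\xi<e(p)$, and that $t'+1+\xi\in Y$. Then (F) applies to $t'+e(p)$ and $t'+1+\xi$, and it yields
\[t'+1+\frac{e(p)+\xi}2\in Y.\]
This halves the distance from $\xi$ to $e(p)$. After $(m+1)|p|$ such steps we obtain $t'+1+\kappa_p(\xi)\in Y$. We start from $t'+1+s(0)\in Y$ and treat the summands of $a$ from last to first. The condition on $\xi$ holds each time by Lemma~\ref{lemOrder}(\ref{itTail}).
\end{proof}

The remaining symbols $D_0,\dots,D_{k-1}$ correspond to the $k$ levels of rule (O). Fix $n$, and let
\[t=(n+1)(m+1),\qquad \hat p=t+e(p),\qquad X_j(a)=\{0\}\cup\{\hat q\mid q\in K_j(a)\}.\]
In the following proof, $\hat p$ serves as its own base. The normal form condition of $\OT$ is what ensures that the digits lie below it.

\begin{lemma}\label{lemOuro}
If $p\in T_{k,n}$ is principal with index below $k$, then $\hat p\in C_{k-j}(X_j(p))$ for all $j\leq k$.
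\end{lemma}

\begin{proof}
We use induction on $|p|$, for all $j$ simultaneously. Let $p=D_ia$. If $i<j$, then $\hat p\in X_j(p)$. So assume that $j\leq i<k$, in which case $X_j(p)=X_j(a)$. Put
\[Y=C_{k-j}(X_j(a)),\qquad Z=C_{k-i-1}(X_{i+1}(a)).\]

Let $q\in K_{i+1}(a)$. The induction hypothesis and Lemma~\ref{lemK}(\ref{itKsub}) give $\hat q\in Y$. Lemmas~\ref{lemK}(\ref{itKless}) and \ref{lemOrder}(\ref{itI}) give $\hat q<\hat p$. Thus $X_{i+1}(a)\subseteq Y\cap[0,\hat p)$, and by Lemma~\ref{lemBasic},
\[Z\subseteq C_{k-j-1}\big(Y\cap[0,\hat p)\big).\]
By (O), it remains to show that $2\hat p\in Z$.

Let $q\in K_k(a)$. The induction hypothesis, with $i+1$ in place of $j$, and Lemma~\ref{lemK}(\ref{itKsub}) give $\hat q\in Z$. Hence $t+n(m+1)+1+s(a)\in Z$ by Lemma~\ref{lemTop}. Since $2i+1<2^{m-1}$, we may prefix $m-1$ digits using Lemma~\ref{lemDigits}(\ref{itDigit}) and obtain
\[t+n(m+1)+m+\frac{2i+1+s(a)}{2^{m-1}}\in Z.\]
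This number is $2t-1+2e(p)=2\hat p-1$. Adding $1$, we get $2\hat p\in Z$.
\end{proof}

\begin{proposition}\label{propEmbed}
For all $a\in T_{k,n}$ we have $2t+s(a)\in\F k$.
\end{proposition}

\begin{proof}
Since $X_0(q)=\{0\}$, Lemma~\ref{lemOuro} gives $\hat q\in\F k$ for all $q\in K_k(a)$. By Lemma~\ref{lemTop} we have $2t-m+s(a)\in\F k$, and we add $m$.
\end{proof}

\begin{theorem}\label{thmType}
For every $k\geq1$, the order type of $\F k$ is $\psi_0(\ve_{\Omega_k+1})$. In particular, the order type of $\F1$ is the Bachmann-Howard ordinal.
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{propUpper}. By Lemma~\ref{lemHeight}, each proper initial segment of $\OT_k$ is contained in some $T_{k,n}$. By Lemma~\ref{lemOrder}(\ref{itJ}) and Proposition~\ref{propEmbed}, it embeds into $\F k$. As $\eta_k$ is a limit ordinal, the lower bound follows.
\end{proof}

\section{Gaps}

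We say that $n$ is \emph{followed by a gap} in $Y$ if $Y\cap(n,n+\epsilon)=\varnothing$ for some $\epsilon>0$. This section has two aims. We show that a slowly descending sequence destroys the gap after some integer, and that every gap in $\F k$ has a finite certificate.

Given a fuse-closed set $Y$, call $x$ \emph{$\mu$-covered} if $Y$ meets $(x,x+\mu]$. Every $x\geq0$ is $\frac12$-covered. If $x$ is $\mu$-covered, then so is $x+1$. The next lemma is the inequality behind Erickson's recursion $M(x)=M(x-M(x-1))/2$; see \cite{ENX}.

\begin{lemma}\label{lemStep}
Suppose that $0<\tau\leq1$ and $x+\tau\in Y$. If $x+1-\tau$ is $\mu$-covered, then $x+1$ is $\mu/2$-covered.
\end{lemma}

\begin{proof}
Let $y=x+\tau$, and take $v\in Y$ with $x+1-\tau<v\leq x+1-\tau+\mu$. Then $v>y-1$. If $v<y+1$, then $y\sim v\in Y$, and this number lies in $(x+1,x+1+\mu/2]$. Otherwise $2\tau\leq\mu$, and $y+1\in Y$ lies in the same interval.
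\end{proof}

\begin{proposition}[in $\ACA$]\label{propDense}
Let $Y$ be a fuse-closed set of dyadic rationals and $c,t\in\N$. Suppose that $(y_i)_{i\in\N}$ is a sequence in $Y\cap[t,t+1)$ with
\[y_i-y_{i+1}\geq2^{-c(i+1)}\quad\text{for all } i.\]
Then some natural number is not followed by a gap in $Y$.
\end{proposition}

\begin{proof}
Choose $l\geq1$ such that $N=2^{l-1}>3(c+1)$. Adding an integer to all $y_i$, we may assume that $t\geq l+1$. Below, $x$ ranges over dyadic rationals, so that all inductions are arithmetical. Let
\[f_i(v)=y_0\sim\big(y_1\sim\cdots(y_i\sim v)\cdots\big),\qquad z_i=f_i(y_i+1).\]
The map $f_i$ is affine with slope $2^{-i-1}$. The map $v\mapsto y_i\sim v$ sends $Y\cap(y_i-1,y_i+1]$ into $Y\cap(y_i,y_i+1]$; note that it fixes $y_i+1$. For $i>0$, the latter set is contained in $(y_{i-1}-1,y_{i-1}+1)$. So $f_i$ sends $Y\cap(y_i-1,y_i+1]$ into $Y$.

Since $z_{i+1}=f_i(y_{i+1}+1)$, we have $z_i-z_{i+1}=2^{-i-1}(y_i-y_{i+1})$. Hence the $z_i$ decrease to a real number $z\geq t$, and
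\begin{equation}\label{eqRate}
2^{-(c+1)(i+1)}\leq z_i-z\leq2^{-i-1}.
\end{equation}
Let $H_i=[z-2^{-i-1},z_i)$.

\begin{Steps}
\item \emph{Each $x\in H_i$ is $2^{-l-i-1}$-covered.} The image of $[y_i-1,y_i+1)$ under $f_i$ is $[z_i-2^{-i},z_i)$, which contains $H_i$ by \eqref{eqRate}. So $x=f_i(x')$ for some $x'\in[y_i-1,y_i+1)$. Let $v$ be the smaller of $y_i+1$ and the first multiple of $2^{-l}$ strictly above $x'$. Then $v\in Y$ by Lemma~\ref{lemDigits}, so $f_i(v)\in Y$, and $0<f_i(v)-x\leq2^{-l-i-1}$.

\item \emph{If $x\in H_i$, then $x+1$ is $2^{-Ni}$-covered.} This is clear for $i=0$. Assume it for $i$, and let $x_0\in H_{i+1}$. Using Step~1, choose successively for $r<N$ a number $\tau_r$ with
\[0<\tau_r\leq2^{-l-i-1},\qquad x_r+\tau_r\in Y,\]
and set $x_{r+1}=x_r-\tau_r$. All of $x_0,\dots,x_N$ stay in $H_i$, because the total descent is at most $N2^{-l-i-1}=2^{-i-2}$. By the induction hypothesis, $x_N+1$ is $2^{-Ni}$-covered. Applying Lemma~\ref{lemStep} $N$ times, we see that $x_0+1$ is $2^{-N(i+1)}$-covered.

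\item \emph{If $z<x<z_1$, then $x+2$ is $2^{-r}$-covered for every $r$.} We use induction on $r$, for all such $x$ at once. The case $r=0$ is clear. Given $x$, take $i\geq1$ with $z_{i+1}\leq x<z_i$. By Step~2 there is a positive $\tau\leq2^{-Ni}$ with $x+1+\tau\in Y$. Now $Ni>3(c+1)i\geq(c+1)(i+2)$, so \eqref{eqRate} gives
\[\tau<z_{i+1}-z\leq x-z.\]
Thus $z<x-\tau<z_1$, and $x+2-\tau$ is $2^{-r}$-covered by the induction hypothesis. By Lemma~\ref{lemStep}, $x+2$ is $2^{-r-1}$-covered.
\end{Steps}

Finally, choose a dyadic rational $u\in(z+2,z_1+2)$ and $\tau\in(0,1]$ with $u+\tau\in\N$. For large $n\in\N$ we have $n+\tau\in Y$ by Lemma~\ref{lemDigits}(\ref{itGrid}), and $n+1-\tau$ is the sum of $u$ and a natural number. So $n+1-\tau$ is $2^{-r}$-covered for every $r$ by Step~3. By Lemma~\ref{lemStep}, the same holds for $n+1$.
\end{proof}

We now turn to certificates.

\begin{definition}
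A \emph{block set} is a finite union $E\subseteq[0,\infty)$ of closed intervals that contains $0$ and all sufficiently large reals. Its \emph{holes} are the components of $[0,\infty)\setminus E$. A block set $E$ is a \emph{$k$-envelope} if the following hold.
\begin{enumerate}
\item $E$ is closed under (F).
\item If $k>0$, then for each hole $(a,b)$ of $E$ there is a $(k-1)$-envelope that contains $E\cap[0,a]$ and is disjoint from $(2a,2b)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemSound}
If $E$ is a $k$-envelope and $X\subseteq E$, then $C_k(X)\subseteq E$.
\end{lemma}

\begin{proof}
We use induction on $k$, with a subsidiary induction on derivations. Only (O) needs attention. Suppose that $x$ follows by (O) from premises in $E$, and that $x$ lies in a hole $(a,b)$. The premises then lie in $E\cap[0,a]$. By the induction hypothesis on $k$, the number $2x$ lies in the $(k-1)$-envelope given for this hole. But $2x\in(2a,2b)$, a contradiction.
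\end{proof}

\begin{lemma}\label{lemThicken}
Suppose that $0\in Y=C_k(Y)$ and $\delta,t>0$. Then the topological closure $E(Y,\delta,t)$ of
\[A=\{x\geq0\mid x\geq t\text{ or }Y\cap[x,x+\delta]\neq\varnothing\}\]
is a $k$-envelope.
\end{lemma}

\begin{proof}
We proceed by induction on $k$. Write $E$ for $E(Y,\delta,t)$. Every component of $A$ that does not contain $0$ has length at least $\delta$, so $E$ is a block set.

Let $u',v'\in A$ with $|u'-v'|<1$. We show that $u'\sim v'\in A$. This is clear if $u'\geq t$ or $v'\geq t$. Otherwise take $u,v\in Y$ with $u'\leq u\leq u'+\delta$ and $v'\leq v\leq v'+\delta$. Then $y=\max\{u,v,u\sim v\}$ belongs to $Y$. Since $u'\sim v'$ exceeds both $u'$ and $v'$, we have
\[u'\sim v'\leq y\leq(u'\sim v')+\delta,\]
as required. The condition $|u'-v'|<1$ is open and $\sim$ is continuous, so $E$ is also closed under (F).

Now let $k>0$ and let $(a,b)$ be a hole of $E$, so that $b\leq t$. Then $Y$ is disjoint from $(a,b+\delta)$, since otherwise $A$ would meet the hole. Put $Y'=C_{k-1}(Y\cap[0,a])$. If $x>a$ and $2x\in Y'$, then $x\in Y$ by (O). Hence $Y'$ is disjoint from $(2a,2b+2\delta)$. It follows that $E'=E(Y',\delta,2b)$ is disjoint from $(2a,2b)$, and $E'$ is a $(k-1)$-envelope by the induction hypothesis.

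It remains to check that $E\cap[0,a]\subseteq E'$. If $x\in A\cap[0,a]$, then there is $y\in Y\cap[x,x+\delta]$. As $y<b+\delta$, we must have $y\leq a$. So $y\in Y'$ and $x\in E'$. The claim follows on taking closures.
\end{proof}

\begin{proposition}\label{propSigma}
For each $k$, the formula `$n$ is followed by a gap in $\F k$' is equivalent over $\ACA$ to a $\Sigma^0_1$ formula.
\end{proposition}

\begin{proof}
Fix the number of intervals in a block set $E$ and in each of the nested envelopes required by the definition. The assertion that these sets witness that $E$ is a $k$-envelope is then a Boolean combination of linear inequalities in their endpoints, with rational coefficients. To see this for closure under (F), eliminate the two variables $u,v$ for each pair of intervals and each hole.

Let $\sigma(n)$ state that there are a rational $\epsilon>0$ and such a system of envelopes with rational endpoints, where $E$ is disjoint from $(n,n+\epsilon)$. This is a $\Sigma^0_1$ formula. By Lemma~\ref{lemSound}, it implies that $n$ is followed by a gap in $\F k$.

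Conversely, suppose that $\F k$ is disjoint from $(n,n+2\epsilon)$, where $\epsilon<1$ is a positive rational. By Lemma~\ref{lemThicken}, the set $E(\F k,\epsilon,n+1)$ is a $k$-envelope, and it is disjoint from $(n,n+\epsilon)$. A finite system of strict and non-strict linear inequalities over $\mathbb Q$ that has a real solution also has a rational one. So $\sigma(n)$ holds.

For fixed $k$, the envelopes in the proof of Lemma~\ref{lemThicken} are arithmetically defined, and their endpoints are suprema and infima of bounded sets of rationals. The argument can therefore be carried out in $\ACA$.
\end{proof}

\section{Independence}

Let $\Gap_k$ be the arithmetical sentence stating that every natural number is followed by a gap in $\F k$. It is true by Theorem~\ref{thmWO}.

\begin{proposition}\label{propPRWO}
For each $k\geq1$, $\ACA$ proves that $\Gap_k$ implies $\PRWO(\eta_k)$.
\end{proposition}

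\begin{proof}
Lemma~\ref{lemHeight} and the construction leading to Proposition~\ref{propEmbed} use only arithmetical induction, so they are available in $\ACA$. Suppose that $(a_i)_{i\in\N}$ is a primitive recursive descending sequence in $\OT_k$. By Lemma~\ref{lemHeight}, all $a_i$ lie in a single $T_{k,n}$. Let $m$, $t$, $s$, $\delta$ and $J$ be as in Section~5. Apply Lemma~\ref{lemSlow} to $f(i)=|a_{i+1}|$ to obtain $d$, $L$ and $w$.

We extend our embedding to $T_{k,n}\times\N^d$. Consider an interval $(y-\rho,y]$, where $y\in\F k$ and $\rho\leq1$ is a power of $2$. For $l\in\N$, its \emph{$l$-th child} is
\[\big(y+1-\rho2^{-l},\ y+1-\rho2^{-l-1}\big].\]
The children increase with $l$ and are contained in $(y+1-\rho,y+1]$. The $l$-th child has length $\rho2^{-l-1}$, and its right endpoint lies in $\F k$ by Lemma~\ref{lemDigits}(\ref{itShift}).

To a tuple $(a,l_1,\dots,l_d)$ we assign the interval obtained from $2t+J(a)$ by passing successively to the children with numbers $l_1,\dots,l_d$. By Lemma~\ref{lemOrder}(\ref{itJ}), these intervals are ordered as the tuples are ordered lexicographically. The assigned interval is contained in $2t+d+J(a)$, its right endpoint lies in $\F k$ by Proposition~\ref{propEmbed}, and its length is
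\begin{equation}\label{eqLength}
2^{-(m+1)|a|-d-(l_1+\dots+l_d)}.
\end{equation}

List the tuples $(a_i,w(i,j))$ with $j\leq f(i)$ in the lexicographic order of the pairs $(i,j)$. This is an infinite descending sequence. If the pair $(i,j)$ has position $r$, then
\[r=j+\sum_{i'<i}(f(i')+1),\]
so $i+j\leq r$ and $|a_i|\leq|a_0|+r$. By \eqref{eqLength}, there is a constant $c$ such that the $r$-th interval has length at least $2^{-c(r+1)}$.

Let $y_r$ be the right endpoint of the $r$-th interval. Then $y_r-y_{r+1}\geq2^{-c(r+1)}$. No $a_i$ is $0$, so all $y_r$ lie in $[2t+d,2t+d+1)$. By Proposition~\ref{propDense}, $\Gap_k$ fails.
\end{proof}

\begin{theorem}\label{thmEquiv}
For each $k\geq1$, $\PA$ proves that $\Gap_k$ is equivalent to $\OneCon(\ID_k)$.
\end{theorem}

\begin{proof}
Both sentences are arithmetical, so we may argue in $\ACA$. The forward implication follows from Proposition~\ref{propPRWO} and Theorem~\ref{thmKnown}(\ref{itPRWO}).

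Conversely, assume $\OneCon(\ID_k)$ and let $n$ be given. By Proposition~\ref{propUpper}, $\ID_k$ proves that $\F k\cap[0,n+1)$ is well-ordered, and hence that $n$ is followed by a gap in $\F k$. So $\ID_k$ proves the equivalent $\Sigma^0_1$ sentence from Proposition~\ref{propSigma}. This sentence is then true, and $n$ is followed by a gap.
\end{proof}

\begin{theorem}\label{thmInd}
Let $k\geq1$, and let $\Lambda_k$ be the true statement `for every $n\in\N$, there is a least element of $\F k$ greater than $n$'.
\begin{enumerate}
\item $\ID_k$ proves each numerical instance of $\Lambda_k$, but it does not prove $\Lambda_k$.
\item $\KP$ does not prove $\Lambda_1$.
\item $\PCA$ does not prove that $\Lambda_l$ holds for all $l$.
\item Let $g_k(n)$ be the distance from $n$ to the next element of $\F k$. If $f\colon\N\to\N\setminus\{0\}$ is a provably total computable function of $\ID_k$, then $g_k(n)<1/f(n)$ for infinitely many $n$.
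\end{enumerate}
\end{theorem}

\begin{proof}
The instances are provable by Proposition~\ref{propUpper}. Since $\Lambda_k$ implies $\Gap_k$, it implies the $\Pi^0_2$ sentence $\OneCon(\ID_k)$ by Theorem~\ref{thmEquiv}. The first item follows from G\"odel's second incompleteness theorem, and the second from Theorem~\ref{thmKnown}(\ref{itCons}). If $\PCA$ proved the arithmetical sentence $\forall l\,\Lambda_l$, then some $\ID_{l'}$ with $l'\geq1$ would prove it. That theory would then prove $\Lambda_{l'}$, contrary to the first item.

Suppose that the last item fails. After changing finitely many values of $f$, we may assume that $g_k(n)\geq1/f(n)$ for all $n$. Let $\pi$ be the true $\Pi^0_1$ sentence stating that, whenever $f(n)=v$, no element of $\F k$ lies in $(n,n+1/v)$. Then $\ID_k+\pi$ proves $\Gap_k$, and hence $\OneCon(\ID_k)$. It therefore proves that $\ID_k$ does not prove $\neg\pi$, which is its own consistency. This is impossible, because $\ID_k+\pi$ is sound.
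\end{proof}

\section{Concluding remarks}

Allowing each number to serve as its own base takes the fusible numbers from $\ve_0$ to the Bachmann-Howard ordinal. Each further level of nesting corresponds to exactly one more inductive definition. In this way the results of \cite{ENX} on the order type and on least elements extend from $\PA$ to every $\ID_k$, with order types cofinal in the ordinal $\psi_0(\Omega_\omega)$ of $\PCA$.

Erickson's recursion $M$ computes the gaps of a subset of $\F0$ that already has type $\ve_0$. We have not found an equally short recursion whose termination on the natural numbers we can prove to be independent of $\KP$. Our lower bound selects a sparse subset of $\F k$, and so it does not apply directly to greedy algorithms of that kind. We also do not know whether membership in $\F k$ is decidable for $k\geq1$.

Finally, one could let the depth of nesting range over a well-ordered set that is generated along with the numbers themselves. It would be interesting to know whether a simple rule of this sort reaches the strength of $\Pi^1_1$ transfinite recursion.

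\end{document}
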